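\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Enf}{Enf}
\DeclareMathOperator{\pivot}{pivot}
\newcommand{\V}{\mathsf{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\alg}[1]{\textnormal{\texttt{#1}}}
\newcommand{\GA}{\alg{GA}}
\newcommand{\SA}{\alg{SA}}
\newcommand{\BFA}{\alg{BFA}}
\newcommand{\GS}{\alg{GS}}
\newcommand{\RGA}{\alg{RGA}}
\newcommand{\HA}{\alg{HA}}
\newcommand{\RF}{\alg{RF}}
\newcommand{\Sub}{\alg{Sub}}
\newcommand{\Solve}{\alg{Solve}}
\newcommand{\SmallAlg}{\alg{Small}}

\begin{document}

\title{Clarkson's Algorithm with Subproblems of Linear Size}
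\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Clarkson's algorithm reduces a violator space with $n$ constraints and
combinatorial dimension $d$ to $O(d\log n)$ subproblems with $O(d^2)$
constraints each. The quadratic size of these subproblems puts a factor
$\log d$ into the exponents of the best known running times.

We continue the reduction down to $O(d)$ constraints and obtain the following
expected bounds. $(a)$ A basis of a violator space can be found with
$O(dn+2^{O(d)})$ violation tests, where the previous bound was
$O(dn+d^{O(d)})$. $(b)$ An LP-type problem can be solved with
$O(dn+e^{O(\sqrt d)})$ primitive operations, where the previous bound was
$O(dn+e^{O(\sqrt{d\log d})})$. $(c)$ The sink of an acyclic unique sink
orientation of a $d$-dimensional grid whose side lengths sum to $n$ can be
found with $e^{O(\sqrt d)}\log n$ vertex queries.

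\medskip\noindent
\textbf{Keywords:} Clarkson's Algorithm, Violator Space, LP-type Problem,
Random Facet, Unique Sink Orientation

\section{Introduction}

\paragraph{Clarkson's algorithm.}
Clarkson \cite{Cla} showed how random sampling reduces a linear program with
many constraints to a few small ones. His method applies to LP-type problems
\cite{MSW,GW96}. G\"artner, Matou\v{s}ek, R\"ust and \v{S}kovro\v{n}
\cite{GMRS} extended it to violator spaces, in which no objective function is
available. Brise and G\"artner \cite{BG}, building on \cite{GW01}, simplified
its two stages in this general setting. Their German Algorithm (\GA) replaces
$n$ constraints by at most $d+1$ subproblems of expected size $O(d\sqrt n)$.
Their Swiss Algorithm (\SA) replaces $n$ constraints by an expected number of
$O(d\log n)$ subproblems of size at most $2d^2$.

Larger samples allow fewer rounds \cite{AKZ}, but for much smaller samples the
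analysis breaks down. A sample of size $r$ is violated by a fraction of about
$d/r$ of the constraints, and the reweighting argument needs this fraction to
be $O(1/d)$.

\paragraph{Violator spaces and LP-type problems.}
The dependence on $d$ is therefore governed by the cost of solving
$\Theta(d^2)$ constraints. In a violator space this has been done by the Brute
Force Algorithm (\BFA), for a total of $O(dn+d^{O(d)})$ violation tests
\cite{GMRS,BG}. For LP-type problems there are the subexponential methods of
Kalai \cite{Kal}, Matou\v{s}ek, Sharir and Welzl \cite{MSW}, and G\"artner
\cite{Gae}. They give a total of $O(dn+e^{O(\sqrt{d\log d})})$ primitive
operations \cite{GW96}. Hansen and Zwick \cite{HZ15} improved the
subexponential bound to $e^{O(\sqrt{d\log(n/d)})}$ for $n\ge 2d$. At
$n=\Theta(d^2)$ this is still $e^{O(\sqrt{d\log d})}$. To our knowledge, the
two totals above are the best known ones.

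We remove the logarithm from both exponents. For every $r\ge 1600d$, we show
that the subproblems of \SA{} can be brought down to size $r$, while their
expected number grows by a factor of
\begin{align*}
&\exp\Bigl(O\Bigl(\frac{d^2}{r}\log\frac rd\Bigr)\Bigr)
 &&\text{for violator spaces (Theorem \ref{thm:violator}),}\\
&\exp\Bigl(O\Bigl(\sqrt d\,\Bigl(\frac dr\Bigr)^{1/4}\log\frac rd\Bigr)\Bigr)
 &&\text{for LP-type problems (Theorem \ref{thm:lptype}).}
\end{align*}
With $r=1600d$ the totals become
\[
 O\bigl(dn+2^{O(d)}\bigr)\qquad\text{and}\qquad O\bigl(dn+e^{O(\sqrt d)}\bigr).
\]
We assume neither nondegeneracy nor that all bases have the same size. The
constants are large and have not been optimized.

\paragraph{The Recursive German Algorithm (\RGA).}
Consider the smallest enclosing ball of $Ld$ points, where $L$ is much smaller
than $d$. We run the German Algorithm with a sample that contains almost all
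points, leaving out only about $L^2$ of them. Every round but the last recovers
a left-out point of the final basis, and we expect only $O(L)$ such points.
Every round brings back $O(L)$ points in expectation. With suitable constants,
a good part of the left-out points never returns.

Thus $O(L)$ recursive calls reduce the size by $\Omega(L^2)$, and halving the
size costs a factor $L^{O(d/L)}$. Over all halvings, these factors multiply to
$2^{O(d)}$. It is essential here that the German Algorithm keeps its first
sample throughout.

\paragraph{The Hybrid Algorithm (\HA).}
For a subexponential bound we have to leave out many more points, and then
$O(L)$ rounds may not suffice. If they do not, we say that we are \emph{stuck},
and we run the Random Facet algorithm of \cite{MSW} for a short time. The new
observation is that getting stuck is itself progress. The last ball is then
typically so large that a comparable random deletion of points is very unlikely
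to leave a ball of at least the same radius. Along a branch of the recursion,
these small probabilities multiply. On the other hand, their product cannot
become too small, because the radius is retained whenever the points of one
basis escape deletion. Hence Random Facet is needed only rarely.

\paragraph{Applications.}
Unique sink orientations of grids \cite{GMR} model generalized $P$-matrix
linear complementarity problems and, in the acyclic case, two-player turn-based
stochastic games. For acyclic orientations, Zwick \cite{Zwi} recently proved
the bound $e^{O(\sqrt{d\log(n/d)})}$ for the plain Random Facet algorithm, with
better constants than \cite{HZ15}. Section \ref{sec:grids} gives
$e^{O(\sqrt d)}\log n$. We gain nothing when $n=O(d)$; see \cite{HZ26} for
binary cubes. We also claim no improvement for linear programming itself, for
which strongly polynomial algorithms have been announced (see \cite{SP} and the
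references there).

\section{Prerequisites}

We write $G+h$ for $G\cup\{h\}$ and $G-h$ for $G\setminus\{h\}$. For a finite
set $A$, the random subset $A_p$ contains each element of $A$ independently
with probability $p$.

\subsection{A Concentration Lemma}

For a nonempty family $\D$ of subsets of $A$, and for $F\subseteq A$, let
\[
 \delta(F,\D):=\min_{Y\in\D}|F\setminus Y|.
\]
The following is a special case of Talagrand's inequalities for the two-point
space \cite[Section 2.3]{Tal}. We include the short induction.

\begin{lemma}\label{lem:tal}
Let $\D\subseteq 2^A$ be nonempty and closed under taking subsets. If $0<q<1$
and $p=q/4$, then
\[
 \E\bigl[4^{\delta(A_p,\D)}\bigr]\le \frac1{\Pr[A_q\in\D]}.
\]
\end{lemma}
\begin{proof}
The case $A=\emptyset$ is trivial. Otherwise fix $x\in A$ and let
\[
 \D_0:=\{Y\subseteq A-x \mid Y\in\D\},\qquad
 \D_1:=\{Y\subseteq A-x \mid Y+x\in\D\}\subseteq\D_0 .
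\]
Let $\alpha>0$ and $u\alpha$ be the probabilities that $(A-x)_q$ lies in $\D_0$
and in $\D_1$, respectively. Then $0\le u\le1$ and
$\Pr[A_q\in\D]=\alpha(1-q(1-u))$. For $F\subseteq A-x$ we have
\[
 \delta(F,\D)\le\delta(F,\D_0),\qquad
 \delta(F+x,\D)\le\min\{\delta(F,\D_0)+1,\ \delta(F,\D_1)\},
\]
where the last term is omitted if $u=0$. By induction, and because
$\min\{4,1/u\}\le 1+4(1-u)$, the expectation is at most
\[
 \frac{1-p+p\min\{4,1/u\}}{\alpha}\le\frac{1+q(1-u)}{\alpha}
 \le\frac1{\alpha(1-q(1-u))}.\qedhere
\]
\end{proof}

\subsection{Violator Spaces}

\begin{definition}[\cite{GMRS}]
A \emph{violator space} $(H,\V)$ consists of a finite set $H$ of constraints
and a map $\V:2^H\to2^H$ with the following properties.
\begin{itemize}
\item \emph{Consistency:} $G\cap\V(G)=\emptyset$ for every $G\subseteq H$.
\item \emph{Locality:} if $F\subseteq G\subseteq H$ and
$G\cap\V(F)=\emptyset$, then $\V(G)=\V(F)$.
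\end{itemize}
A \emph{basis of $G$} is an inclusion-minimal $B\subseteq G$ with
$\V(B)=\V(G)$. A \emph{basis} is a basis of some set, and the
\emph{combinatorial dimension} is the maximum size of a basis.
\end{definition}

Throughout, $n=|H|\ge2$, and $d\ge1$ is a known upper bound on the
combinatorial dimension. To \emph{solve} $G$ means to find a basis of $G$. By
locality, a basis $B\subseteq G$ with $\V(B)\cap G=\emptyset$ is a basis of $G$.

\begin{lemma}[{\cite[Observation 22]{GMRS}, \cite[Lemma 3.8]{BG}}]\label{lem:hit}
If $R\subseteq G$ and $\V(R)\cap G\neq\emptyset$, then $\V(R)$ intersects every
basis of $G$.
\end{lemma}

An element $h\in G$ is \emph{extreme} in $G$ if $h\in\V(G-h)$. By Lemma
\ref{lem:hit}, such an element belongs to every basis of $G$. So no set has
more than $d$ extreme elements.

A \emph{violation test} decides whether $h\in\V(F)$, for a set $F$ with
$|F|\le d$. The algorithm \BFA{} goes through the subsets $F$ of $G$ in order
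of size and returns the first one with $\V(F)\cap G=\emptyset$. For $|G|\le r$
it makes at most $r2^r$ tests. We use the two stages of Clarkson's algorithm in
the following form.

\begin{theorem}[{\cite[Theorems 3.6 and 3.12]{BG}}]\label{thm:BG}
On $n$ constraints, \GA{} finds a basis in at most $d+1$ rounds, each of which
calls \SA{} on a set of expected size $O(d\sqrt n)$. On $n$ constraints, \SA{}
finds a basis in an expected number of $O(d\log n)$ rounds, each of which solves
a set of size at most $2d^2$. Apart from these calls, a round of either
algorithm makes at most $n$ violation tests, all with the basis just computed.
\end{theorem}

Together, the two stages solve an expected number of $O(d^2\log n)$ sets of
size at most $2d^2$. The expected number of further violation tests is
\begin{equation}\label{eq:clarkson}
 O(dn+d^3\sqrt n\log n)=O(dn+d^8),
\end{equation}
as one sees by distinguishing $n\ge d^8$ from $n<d^8$.

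\subsection{LP-type Problems}

\begin{definition}[\cite{MSW}, in the form used in \cite{GMRS}]
An \emph{LP-type problem} $(H,w)$ consists of a finite set $H$ and a map $w$
from $2^H$ to a linearly ordered set, such that for all
$F\subseteq G\subseteq H$ and $h\in H$:
\begin{itemize}
\item $w(F)\le w(G)$;
\item if $w(F)=w(G)$ and $w(G+h)>w(G)$, then $w(F+h)>w(F)$.
\end{itemize}
\end{definition}

Put $\V(G):=\{h\in H\mid w(G+h)>w(G)\}$. Nested sets of equal value have the
same violators. Adding one element at a time, we see for $F\subseteq G$ that
$w(F)=w(G)$ if and only if $G\cap\V(F)=\emptyset$. Thus $(H,\V)$ is a violator
space, and every basis of $G$ has value $w(G)$. Applying the equivalence to
$R\subseteq R\cup X$ gives, for arbitrary $R,X\subseteq H$,
\begin{equation}\label{eq:better}
 w(X)>w(R)\quad\Longrightarrow\quad X\cap\V(R)\ne\emptyset .
\end{equation}

There are the two usual \emph{primitive operations}. One is the violation test
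$h\in\V(B)$, here only for bases $B$. The other is the \emph{basis computation}
$\pivot(B,h)$, which returns a basis of $B+h$ for a basis $B$ and $h\in\V(B)$.
The empty set serves as the initial basis. We count only primitive operations,
and the values of $w$ occur only in the analysis.

For a basis $B\subseteq G$, the set of \emph{enforced} constraints is
\[
 \Enf(G,B):=\{x\in G\mid w(G-x)<w(B)\}.
\]
The next lemma is the hidden dimension argument of \cite{MSW}.

\begin{lemma}\label{lem:enf}
Let $B\subseteq G$ be a basis.
\begin{enumerate}
\item[(i)] Every $X\subseteq G$ with $w(X)\ge w(B)$ contains $\Enf(G,B)$. In
particular, $\Enf(G,B)\subseteq B$.
\item[(ii)] If $B'\subseteq G'\subseteq G$, where $B'$ is a basis with
$w(B')\ge w(B)$, then $\Enf(G,B)\subseteq\Enf(G',B')$.
\item[(iii)] Let $h_1,\dots,h_i\in G$ satisfy $w(G-h_1)\le\dots\le w(G-h_i)$.
Let $C$ be a basis of $G-h_i$ with $h_i\in\V(C)$, and let $C'=\pivot(C,h_i)$.
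Then $w(C')>w(G-h_i)$ and $h_1,\dots,h_i\in\Enf(G,C')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $x\in G\setminus X$, then $w(G-x)\ge w(X)\ge w(B)$.
(ii) By (i), every $x\in\Enf(G,B)$ lies in $G'$, and
$w(G'-x)\le w(G-x)<w(B')$.
(iii) We have $w(C')=w(C+h_i)>w(C)=w(G-h_i)$.
\end{proof}

For the smallest subproblems we use G\"artner's result \cite{Gae}. We give a
proof to make clear that ties and bases of different sizes do no harm. The
fixed thresholds in it are taken from Hansen and Zwick \cite{HZ15,HZ26}.

\begin{lemma}[\cite{Gae}]\label{lem:small}
In an LP-type problem, any set of at most $r$ constraints can be solved with an
expected number of $e^{O(\sqrt r)}$ primitive operations.
\end{lemma}
\begin{proof}
We define a procedure $\SmallAlg(G,B)$ that solves $G$ from a start basis
$B\subseteq G$. An element $x\in G$ is \emph{released} for a call as soon as
this call or one of its descendants has had a start basis that avoids $x$. The
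call stores such a basis as $B_x$.

If $\V(B)\cap G=\emptyset$, the call returns $B$. Otherwise $G\ne B$, so some
element is released, and the call runs through rounds $u=1,2,4,\dots$. In round
$u$ it picks $h$ uniformly among the first $u$ released elements and computes
$C=\SmallAlg(G-h,B_h)$. It returns $C$ if $h\notin\V(C)$, and it returns
$\SmallAlg(G,\pivot(C,h))$ otherwise. However, as soon as $2u$ elements are
released (possibly at once), it abandons the round with all pending descendants
and begins round $2u$. The start bases of all descendants lie in $G$ and have
value at least $w(B)$. Each recursive call has a smaller set or a better start
basis, and a round with $2u>|G|$ is not abandoned. So the procedure terminates
with a basis of $G$.

For $s\ge1$, count a call together with those descendants that are started
while fewer than $s$ elements are released for it. Let $T(s)$ be the supremum
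of the expected count over all inputs. Then $T$ is nondecreasing and $T(1)=1$.
Let $u$ be a power of two and $u<s\le2u$. The call itself and its rounds before
round $u$ contribute at most $T(u)$, and later rounds contribute nothing.

In round $u$, the first recursive call contributes at most $T(s-1)$. Indeed,
whatever is released for it is also released for its parent and differs from
$h$. Now sort the $u$ candidates $x$ by $w(G-x)$, and suppose that $h$ is the
$i$-th. By Lemma \ref{lem:enf}(iii) and (i), the first $i$ candidates are never
released for the second recursive call. They are already released for the
parent, so the second call contributes at most $T(s-i)$. Writing $s=u+j$, we get
\begin{align*}
 T(u+j)&\le T(u)+T(u+j-1)+\frac1u\sum_{i=1}^uT(u+j-i)\\
 &\le 2T(u)+T(u+j-1)+\frac1u\sum_{l=1}^{j-1}T(u+l).
\end{align*}
Put $\varepsilon=2/\sqrt u$, $y=1+\varepsilon\le3$ and $K=4\sqrt u\,T(u)$. Then
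$T(u+j)\le Ky^j$ for $0\le j\le u$, since by induction the last line is at most
$Ky^{j-1}(\varepsilon/4+1+y\varepsilon/4)\le Ky^j$. Hence
$T(2u)\le4\sqrt u\,e^{2\sqrt u}\,T(u)$. The expected total number of calls is
at most $T(r+1)=e^{O(\sqrt r)}$, and each accounts for $O(r)$ operations.
\end{proof}

\section{Clarkson's Algorithm Continued}

We insert a sequence of halving stages between \SA{} and the solver for small
sets. The results are Theorems \ref{thm:violator} and \ref{thm:lptype}.

A single stage is described by a number $N$ with $3200d\le N\le4d^2$. It solves
sets of size at most $N$, using a subroutine \Sub{} that solves sets of size at
most $N/2$. We say that the stage has \emph{cost} $M\ge1$ if, on every input and
whichever bases \Sub{} returns, it makes in expectation at most $M$ calls to
\Sub{} and $O(NM)$ primitive operations of its own. We set
\[
 k:=\Bigl\lfloor\frac N{128d}\Bigr\rfloor,\qquad\text{so that}\qquad
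 25\le k\le \frac d{32}.
\]

\subsection{The German Step (\GS)}

Both of our algorithms are built from a truncated German Algorithm. It depends
on a probability $p$, which will be chosen later such that
\begin{equation}\label{eq:p}
 p\le\tfrac12\qquad\text{and}\qquad pN\ge64 .
\end{equation}
We put $m:=pN/16$. The step receives a set $G$ and a set $S\subseteq G$ of
\emph{protected} constraints, which are never left out. It calls a given solver
only on sets of size at most $|G|-m$. This is ensured by a size check of the
kind used in \cite{Cla}.

\medskip
\begin{algorithm}[H]
\SetKwInOut{Input}{input}
\Input{$S\subseteq G$ with $N/2<|G|\le N$ and $|S|\le N/8$; a solver \Solve}
$F\leftarrow(G\setminus S)_p$\;
$R\leftarrow G\setminus F$\;
\For{$i=1,\dots,k+1$}{
 \lIf{$|R|>|G|-m$}{\Return \textsf{overflow}}
 $C\leftarrow\Solve(R)$\;
 \lIf{$\V(C)\cap G=\emptyset$}{\Return $(\textsf{solved},C)$}
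 $R\leftarrow R\cup(\V(C)\cap G)$\;
}
\Return $(\textsf{stuck},C)$\;
\caption{$\GS(G,S,\Solve)$}
\end{algorithm}
\medskip

\begin{definition}
For $F\subseteq G\setminus S$ and $i\ge1$, let
\[
 R_1(F):=G\setminus F,\quad V_i(F):=\V(R_i(F))\cap G,\quad
 R_{i+1}(F):=R_i(F)\cup V_i(F).
\]
We omit the argument when $F$ is the set drawn by \GS.
\end{definition}

Round $i$ solves $R_i$ and finds the violators $V_i$, no matter which basis
\Solve{} returns. So $F$ alone determines which of the three outcomes occurs.
The sets $V_i$ are pairwise disjoint subsets of $F$. If the step is stuck, then
$V_1,\dots,V_{k+1}$ are nonempty and $C$ is a basis of $R_{k+1}$.

The first claim below is the sampling argument of \cite{GW01,BG}, applied to
one round at a time.

\begin{lemma}\label{lem:overflow}
We have $\E[|V_i|]\le2pd$ for every $i$. The probability of an overflow is at
most $1/2$.
\end{lemma}
\begin{proof}
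Let $h\in V_i(F)$. Then $h\in F$, and $h\notin\V(R_j(F))$ for $j<i$. By
locality and induction, $R_j(F-h)=R_j(F)+h$ for all $j\le i$. Hence $h$ is
extreme in $R_i(F-h)$. The map $(F,h)\mapsto(F-h,h)$ is injective, and $F$ is
drawn with $p/(1-p)$ times the probability of $F-h$. No set has more than $d$
extreme elements, so $\E[|V_i|]\le dp/(1-p)\le2pd$.

An overflow implies $|F|-\sum_{i\le k}|V_i|<m$. The sum has expectation at most
$2kpd\le m/4$, so it exceeds $m$ with probability at most $1/4$. The binomial
variable $|F|$ has expectation at least $pN/4=4m\ge16$. By Chebyshev's
inequality, $\Pr[|F|<2m]\le4/\E[|F|]\le1/4$. If neither event occurs, there is
no overflow.
\end{proof}

\subsection{The Recursive German Algorithm (\RGA)}

For general violator spaces we choose $p:=k/(4d)$. This satisfies \eqref{eq:p},
because $k\le d/32$ and $pN\ge32k^2$. We protect nothing and repeat the German
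Step until it succeeds.

\medskip
\begin{algorithm}[H]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{$G\subseteq H$ with $|G|\le N$}
\Output{a basis of $G$}
\lIf{$|G|\le N/2$}{\Return $\Sub(G)$}
repeat $\GS(G,\emptyset,\RGA)$ until it returns $(\textsf{solved},C)$\;
\Return $C$\;
\caption{$\RGA(G)$}
\end{algorithm}

\begin{lemma}\label{lem:RGA}
\RGA{} is a halving stage of cost $\exp(O((d/k)\log k))$.
\end{lemma}
\begin{proof}
Fix a basis $B^*$ of $G$. If the German Step is stuck, then by Lemma
\ref{lem:hit} each of $V_1,\dots,V_{k+1}$ intersects $B^*$, and so
$|F\cap B^*|>k$. Since $\E[|F\cap B^*|]\le pd=k/4$, this has probability at
most $1/4$. By Lemma \ref{lem:overflow}, a step therefore solves $G$ with
probability at least $1/4$. So each call to \RGA{} makes at most $4(k+1)$
recursive calls in expectation.

The size drops by at least $m$ in each recursive call, so the depth is at most
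$\lceil N/(2m)\rceil=\lceil32d/k\rceil$. The expected total number of calls is
thus at most $2(4k+4)^{\lceil32d/k\rceil}$. Each of them accounts for at most
one call to \Sub{} and $N$ violation tests.
\end{proof}

\begin{theorem}\label{thm:violator}
Let $(H,\V)$ be a violator space with $n$ constraints and combinatorial
dimension at most $d$.
\begin{enumerate}
\item[(i)] For every $r\ge1600d$, a basis of $H$ can be found with an expected
number of
\[
 O(d\log n)\cdot\exp\Bigl(O\Bigl(\frac{d^2}r\log\frac rd\Bigr)\Bigr)
\]
calls to \BFA, each on at most $r$ constraints.
\item[(ii)] A basis of $H$ can be found with an expected number of
$O(dn+2^{O(d)})$ violation tests.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N_j:=2^jr$, and let $J\ge0$ be minimal with $N_J\ge2d^2$. For
$1\le j\le J$ we have $3200d\le N_j\le4d^2$. Let stage $j$ be \RGA{} with
$N=N_j$, using stage $j-1$ as \Sub, and let stage $0$ be \BFA. Write $k_j$ and
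$M_j$ for the parameter $k$ and the cost of stage $j$, and put
$M:=\prod_{j=1}^JM_j$.

Every call uses fresh randomness. So a call to stage $J$ leads in expectation
to at most $M$ calls to stage $0$, and to $O(\sum_{j=1}^JN_jM)=O(d^2M)$ further
operations. Since $k_j=\Theta(2^jr/d)$, Lemma \ref{lem:RGA} gives
\[
 \log M=O\Bigl(\frac{d^2}r\sum_{j\ge1}2^{-j}\log\frac{2^jr}d\Bigr)
 =O\Bigl(\frac{d^2}r\log\frac rd\Bigr).
\]
Running \SA{} on top of stage $J$ proves (i).

For (ii), take $r=1600d$. Then stage $J$, including its calls to \BFA, makes
$2^{O(d)}$ tests in expectation. We run \GA{} and \SA{} on top of it. By
\eqref{eq:clarkson}, the total is $O(dn+d^8+X\log n)$ with $X=2^{O(d)}$, and
$X\log n\le X^2+\log^2n$.
\end{proof}

\subsection{The Hybrid Algorithm (\HA)}

Now let $(H,w)$ be an LP-type problem. We choose
\[
 t:=\frac{k^{1/4}}{\sqrt d},\qquad q:=1-e^{-t},\qquad p:=\frac q4 .
\]
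Since $t\le1$, we have $t/8\le p\le1/4$. In particular
$pN\ge16k^{5/4}\sqrt d$, so \eqref{eq:p} holds.

A \emph{state} is a triple $(G,B,S)$ with $B\subseteq S\subseteq G\subseteq H$
and $|G|\le N$, where $B$ is a basis. Here $G$ is the set to be solved, $B$ is
the current basis, and $S$ is protected. The halving stage consists of the call
$\HA(G,\emptyset,\emptyset)$.

\medskip
\begin{algorithm}[H]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{a state $(G,B,S)$}
\Output{a basis of $G$}
\lIf{$|G|\le N/2$}{\Return $\Sub(G)$}
\lIf{$|S|>N/8$}{\Return $\RF(G,B,B,t)$}
repeat $\GS(G,S,\HA(\,\cdot\,,B,S))$ until it returns $(\textsf{solved},C)$ or
$(\textsf{stuck},C)$\;
\lIf{the outcome is \textsf{solved}}{\Return $C$}
\Return $\RF(G,C,C,t)$\;
\caption{$\HA(G,B,S)$}
\end{algorithm}
\medskip

The procedure \RF{} is the Random Facet algorithm of \cite{MSW} with two
changes. It protects every basis from which it has restarted on the current
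branch, and it hands control back to \HA{} when its time budget $\tau$ is
used up.

\medskip
\begin{algorithm}[H]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{a state $(G,B,S)$ and $\tau\in[0,t]$}
\Output{a basis of $G$}
draw independent exponential variables $\xi_h$ of mean $1$ for
$h\in G\setminus S$\;
\lIf{no $\xi_h$ is smaller than $\tau$}{\Return $\HA(G,B,S)$}
let $h$ be the element with the smallest $\xi_h$\;
$C\leftarrow\RF(G-h,B,S,\tau-\xi_h)$\;
\lIf{$h\notin\V(C)$}{\Return $C$}
$C'\leftarrow\pivot(C,h)$\;
\Return $\RF(G,C',S\cup C',\tau-\xi_h)$\;
\caption{$\RF(G,B,S,\tau)$}
\end{algorithm}
\medskip

The \emph{children} of a call to \HA{} or \RF{} are the calls to \HA{} that it
causes with no other call to \HA{} in between.

Let us check termination. By Lemma \ref{lem:enf}, we have $h\in C'$ and
$w(C')>w(G-h)\ge w(B)$. So both recursive calls of \RF{} decrease
$|G\setminus S|$, and at most $N+1$ calls to \RF{} are directly nested. Along
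any branch of the whole recursion, the set $G$ never grows and the value of the
current basis never drops. If $|S|\le N/8$, every child of $\HA(G,B,S)$ has a
smaller set or a strictly better basis. If $|S|>N/8$, every child has a strictly
better basis or the protected set $B$, and $|B|\le d\le N/8$. Thus the depth is
bounded. By Lemma \ref{lem:overflow}, the algorithm terminates with
probability~$1$, and by induction every call returns a basis of its set $G$.

The analysis uses the parameters
\[
 \gamma:=\frac4{\sqrt k}<1,\qquad \rho:=\frac{\sqrt k}t,\qquad
 z:=1+\frac1\rho,\qquad a:=2e^{2\sqrt k}.
\]

\begin{definition}
The \emph{survival probability} and the \emph{weight} of a state are
\begin{align*}
 \sigma(G,B,S)&:=\Pr\bigl[w(G\setminus S_q)\ge w(B)\bigr],\\
 \Phi(G,B,S)&:=z^{-|\Enf(G,B)|}\,\sigma(G,B,S)^\gamma .
\end{align*}
\end{definition}

The deletion in this definition is only imagined, and it affects exactly the
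constraints that the algorithm protects. The event in question occurs whenever
$S_q$ avoids $B$, so $\sigma\ge(1-q)^d=e^{-td}$. Together with
$|\Enf(G,B)|\le d$, this shows that every state satisfies
\begin{equation}\label{eq:lower}
 \Phi(G,B,S)\ge e^{-d/\rho-\gamma td}=e^{-5td/\sqrt k}.
\end{equation}
By monotonicity of $w$ and Lemma \ref{lem:enf}(ii), we also have
\begin{equation}\label{eq:mono}
 \Phi(G,B,G)\le\Phi(G,B,S),\qquad
 \Phi(R,B,S)\le\Phi(G,B,S)\quad\text{for }S\subseteq R\subseteq G.
\end{equation}

Two lemmas carry the proof. The first says that a stuck step makes the weight
much smaller, provided that we extend the imagined deletion from $S$ to all
of~$G$. The second says that \RF{} turns most of this imagined deletion into a
real one, so that the first lemma can be applied again.

\begin{lemma}\label{lem:stuck}
Let $(G,B,S)$ be a state with $|G|>N/2$ and $|S|\le N/8$. Consider one German
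Step on $G$ and $S$. Let $Z:=\Phi(G,C,G)$ if it returns
$(\textnormal{\textsf{stuck}},C)$, and let $Z:=0$ otherwise. Then
\[
 \E[Z]\le2^{1-\gamma k}\,\Phi(G,B,S).
\]
\end{lemma}
\begin{proof}
Let $A:=G\setminus S$. For a value $v$, put
\[
 \D(v):=\{Y\subseteq A\mid w(G\setminus Y)\ge v\},\qquad
 \mu(v):=\Pr[A_q\in\D(v)].
\]
The family $\D(v)$ is closed under taking subsets.

Suppose that the step is stuck with basis $C$. Since $B\subseteq R_1$, we have
$w(C)\ge w(B)$. A set $Y\subseteq G$ with $w(G\setminus Y)\ge w(C)$ therefore
satisfies both $w(G\setminus(Y\cap S))\ge w(B)$ and $Y\cap A\in\D(w(C))$. For
fixed $C$ and $Y=G_q$, these two events are independent. Hence
$\sigma(G,C,G)\le\sigma(G,B,S)\,\mu(w(C))$, and Lemma \ref{lem:enf}(ii) gives
\begin{equation}\label{eq:product}
 \Phi(G,C,G)\le\mu(w(C))^\gamma\,\Phi(G,B,S).
\end{equation}

Among the values of subsets of $G$, let $v^*$ be the largest with
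$\mu(v^*)\ge2^{-k}$. It exists because $\mu(w(\emptyset))=1$, and it does not
depend on $F$. If $w(C)>v^*$, then the factor $\mu(w(C))^\gamma$ in
\eqref{eq:product} is less than $2^{-\gamma k}$.

If instead $w(C)\le v^*$, then every $Y\in\D(v^*)$ satisfies
\[
 w(G\setminus Y)\ge w(C)=w(R_{k+1})>w(R_i)\qquad(1\le i\le k).
\]
By \eqref{eq:better}, the set $G\setminus Y$ intersects each of
$V_1,\dots,V_k$. These are disjoint subsets of $F$, so $|F\setminus Y|\ge k$.
This proves $\delta(F,\D(v^*))\ge k$. Since $F$ is distributed as $A_p$, Lemma
\ref{lem:tal} and Markov's inequality bound the probability of this event by
$4^{-k}/\mu(v^*)\le2^{-k}$. Altogether,
$\E[Z]\le(2^{-\gamma k}+2^{-k})\,\Phi(G,B,S)$, and the claim follows from
$\gamma<1$.
\end{proof}

\begin{lemma}\label{lem:RF}
The states $(G',B',S')$ of the children of $\RF(G,B,B,t)$ satisfy
\[
 \E\Bigl[\sum 2^{|S'|/d}\,\Phi(G',B',S')\Bigr]\le a\,\Phi(G,B,G).
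\]
\end{lemma}
\begin{proof}
For a state $(G,B,S)$ and $\tau\in[0,t]$, let $Y$ contain each element of $S$
with probability $q$ and each element of $G\setminus S$ with probability
$1-e^{-\tau}\le q$, all independently. Put
\[
 \sigma_\tau(G,B,S):=\Pr[w(G\setminus Y)\ge w(B)]>0 .
\]
Then $\sigma_0(G,B,S)=\sigma(G,B,S)$ and $\sigma_t(G,B,S)=\sigma(G,B,G)$. We
show that for a general call $\RF(G,B,S,\tau)$, the expected sum over its
children is at most
\begin{equation}\label{eq:claim}
 2^{|S|/d}\,z^{-|\Enf(G,B)|}\,e^{2\rho\tau}\,\sigma_\tau(G,B,S)^\gamma ,
\end{equation}
whichever bases the children and the basis computations return. The lemma is
the case $S=B$, $\tau=t$, since $|B|\le d$ and $\rho t=\sqrt k$.

We use induction on $u:=|G\setminus S|$. For $u=0$ the only child has state
$(G,B,S)$, and the bound is clear. For $u>0$ and $h\in G\setminus S$, write
\[
 K:=2^{|S|/d}z^{-|\Enf(G,B)|},\quad g(x):=\sigma_x(G,B,S),\quad
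 g_h(x):=\sigma_x(G-h,B,S).
\]
With probability $e^{-u\tau}$, the call passes directly to \HA, and the sum is
$Kg(0)^\gamma$. Otherwise it selects some $h$. For each $h$, the event that $h$
is selected with $\xi_h=s$ has density $e^{-us}$ on $[0,\tau)$. Let $x=\tau-s$
be the remaining time.

By induction and Lemma \ref{lem:enf}(ii), the first recursive call contributes
at most $Ke^{2\rho x}g_h(x)^\gamma$.

For the second call, sort $G\setminus S=\{h_1,\dots,h_u\}$ such that
$w(G-h_1)\le\dots\le w(G-h_u)$, and suppose that $h=h_i$. None of these
elements lies in $\Enf(G,B)\subseteq S$. So Lemma \ref{lem:enf}(ii) and (iii)
give $|\Enf(G,C')|\ge|\Enf(G,B)|+i$. We also have $|S\cup C'|\le|S|+d$.
Finally, $\sigma_x(G,C',S\cup C')\le g(x)$, because the required value has
increased and no deletion probability has decreased. By induction, the second
call, if it takes place, contributes at most $2z^{-i}Ke^{2\rho x}g(x)^\gamma$.

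Since $\sum_{i\ge1}z^{-i}=\rho$, the expected sum divided by $K$ is at most
\begin{equation}\label{eq:integral}
 e^{-u\tau}g(0)^\gamma+\int_0^\tau e^{-us}e^{2\rho(\tau-s)}
 \Bigl(\sum_hg_h(\tau-s)^\gamma+2\rho\,g(\tau-s)^\gamma\Bigr)\,ds .
\end{equation}

It remains to compare the $g_h$ with $g$. The survival probability $g$ is a
multilinear function of the deletion probabilities $y_h=1-e^{-x}$ of the
elements $h\in G\setminus S$, and $g_h$ is its value at $y_h=1$. So its partial
derivative with respect to $y_h$ is $(g_h-g)/(1-y_h)$. As $dy_h/dx=1-y_h$, we
obtain $g'=\sum_h(g_h-g)$. By concavity of $y\mapsto y^\gamma$,
\[
 \sum_hg_h^\gamma\le\sum_h\bigl(g^\gamma+\gamma g^{\gamma-1}(g_h-g)\bigr)
 =u\,g^\gamma+(g^\gamma)'.
\]
With $\varphi(x):=e^{2\rho x}g(x)^\gamma$, the integrand in \eqref{eq:integral}
is therefore at most
\[
 e^{-us}\bigl(u\varphi(\tau-s)+\varphi'(\tau-s)\bigr)
 =-\frac{d}{ds}\bigl(e^{-us}\varphi(\tau-s)\bigr).
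\]
So \eqref{eq:integral} is at most
$e^{-u\tau}\varphi(0)+\varphi(\tau)-e^{-u\tau}\varphi(0)=\varphi(\tau)$. This
is \eqref{eq:claim}.
\end{proof}

We now combine the weight with the sizes of $G$ and $S$.

\begin{definition}
Let $\lambda:=8(k+1)$. Put $\beta(S):=1$ if $|S|\le N/8$, and $\beta(S):=4a$
otherwise. The \emph{potential} of a call $\HA(G,B,S)$ is
\[
 \Psi(G,B,S):=\lambda^{|G|/m}\,\beta(S)\,\Phi(G,B,S).
\]
\end{definition}

\begin{lemma}\label{lem:potential}
The expected total potential of the children of a call to \HA{} is at most half
the potential of that call.
\end{lemma}
\begin{proof}
Let the call have state $(G,B,S)$ and potential $\Psi$. We may assume
$|G|>N/2$, as otherwise there are no children. Every set $S'$ satisfies
$\beta(S')\le2^{|S'|/d}$, because $N/8\ge16kd$ and $2^{16k}\ge8e^{2\sqrt k}$.
By Lemma \ref{lem:RF}, for every basis $C\subseteq G$, the children of
$\RF(G,C,C,t)$ thus have expected total potential at most
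\begin{equation}\label{eq:RFpot}
 \lambda^{|G|/m}\,a\,\Phi(G,C,G).
\end{equation}
If $|S|>N/8$, we apply this with $C=B$. By \eqref{eq:mono} and $\beta(S)=4a$,
the result is at most $\Psi/4$.

Now let $|S|\le N/8$. By Lemma \ref{lem:overflow}, the expected number of German
Steps is at most $2$. Each creates at most $k+1$ children, with states $(R,B,S)$
where $|R|\le|G|-m$. By \eqref{eq:mono}, each such child has potential at most
$\Psi/\lambda$. These children contribute at most $2(k+1)\Psi/\lambda=\Psi/4$.

The remaining children come from the call to \RF{} after a stuck step. We apply
Lemma \ref{lem:stuck} to each German Step, conditioned on its being executed,
and then use \eqref{eq:RFpot}. The contribution is at most
\[
 2\cdot2^{1-\gamma k}\,a\,\Psi=8\Bigl(\frac{e^2}{16}\Bigr)^{\sqrt k}\Psi
 \le\frac\Psi4,
\]
since $e^2/16<1/2$ and $\sqrt k\ge5$.
\end{proof}

\begin{lemma}\label{lem:HA}
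\HA{} is a halving stage of cost $\exp(O(\sqrt d\,k^{-1/4}\log k))$.
\end{lemma}
\begin{proof}
The initial call has potential at most
$\lambda^{N/m}=\lambda^{16/p}\le\lambda^{128/t}$. Lemma \ref{lem:potential}
holds for each call, conditioned on everything that happened before it. So the
calls of generation $i$ have expected total potential at most
$2^{-i}\lambda^{128/t}$. By \eqref{eq:lower}, every call has potential at least
$e^{-5td/\sqrt k}$. The expected number of calls to \HA{} is therefore at most
\[
 2\lambda^{128/t}e^{5td/\sqrt k}
 =2\exp\Bigl(\bigl(128\ln(8k+8)+5\bigr)\frac{\sqrt d}{k^{1/4}}\Bigr).
\]
Each call to \HA{} directly calls \Sub{} at most once. If it is made by \GS, it
is followed by at most $N$ violation tests. Each call to \RF{} performs at most
two primitive operations and has at least one child, while a call to \HA{} is a
child of at most $N+1$ calls to \RF. So there are $O(N)$ primitive operations
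per call to \HA.
\end{proof}

\begin{theorem}\label{thm:lptype}
Let $(H,w)$ be an LP-type problem with $n$ constraints and combinatorial
dimension at most $d$.
\begin{enumerate}
\item[(i)] For every $r\ge1600d$, finding a basis of $H$ reduces to solving an
expected number of
\[
 O(d\log n)\cdot
 \exp\Bigl(O\Bigl(\sqrt d\,\Bigl(\frac dr\Bigr)^{1/4}\log\frac rd\Bigr)\Bigr)
\]
sets of at most $r$ constraints. The halving stages of this reduction perform,
in expectation, at most $O(d^2)$ times this number of primitive operations.
\item[(ii)] A basis of $H$ can be found with an expected number of
\[
 O\bigl(dn+e^{O(\sqrt d)}\bigr)
\]
primitive operations, of which at most $e^{O(\sqrt d)}\log n$ are basis
computations.
\end{enumerate}
\end{theorem}
\begin{proof}
We stack the stages as in the proof of Theorem \ref{thm:violator}, with \HA{}
in place of \RGA. By Lemma \ref{lem:HA} and $k_j=\Theta(2^jr/d)$, the product
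$M$ of their costs satisfies
\[
 \log M=O\Bigl(\sqrt d\,\Bigl(\frac dr\Bigr)^{1/4}
 \sum_{j\ge1}2^{-j/4}\log\frac{2^jr}d\Bigr)
 =O\Bigl(\sqrt d\,\Bigl(\frac dr\Bigr)^{1/4}\log\frac rd\Bigr).
\]
Running \SA{} on top of the stack proves (i).

For (ii), take $r=1600d$ and use Lemma \ref{lem:small} as stage $0$. A set of
at most $2d^2$ constraints is then solved with $e^{O(\sqrt d)}$ operations in
expectation. The algorithms \GA{} and \SA{} ask for $O(d^2\log n)$ such sets in
expectation. This takes $X\log n$ operations with $X=e^{O(\sqrt d)}$, and these
include all basis computations. It remains to add \eqref{eq:clarkson} and to use
$X\log n\le X^2+\log^2n$.
\end{proof}

\section{Grid Orientations}\label{sec:grids}

Let $H$ be the disjoint union of nonempty \emph{blocks} $A_1,\dots,A_d$, and
let $n=|H|$. The vertices of the \emph{grid} are the sets with exactly one
element in each block. Two vertices are adjacent if they differ in exactly one
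block. A set $G\subseteq H$ that meets all blocks spans the \emph{subgrid} of
the vertices contained in $G$. In a \emph{unique sink orientation}, every
subgrid has exactly one sink \cite{GMR}. A \emph{vertex query} reveals the
directions of all edges at one vertex.

Such an orientation defines a violator space of combinatorial dimension $d$,
as shown in \cite{GMRS}. If $G$ misses some blocks, then $\V(G)$ is their union.
Otherwise $\V(G)$ consists of those $h$ for which the edge that exchanges $h$
into the sink of the subgrid of $G$ is directed away from that sink. The only
basis of $H$ is the sink of the grid.

\begin{corollary}
The sink of a unique sink orientation of the grid can be found with an expected
number of $2^{O(d)}\log n$ vertex queries. If the orientation is acyclic, then
$e^{O(\sqrt d)}\log n$ queries suffice in expectation.
\end{corollary}
\begin{proof}
A set $F$ with $|F|\le d$ either misses a block or is a vertex. So at most one
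query determines all of $\V(F)$, and we store the answer. The algorithm of
Theorem \ref{thm:violator}(ii) only tests sets $F$ that are contained in an
input of \BFA. There are $2^{O(d)}\log n$ such sets in expectation.

In the acyclic case, number the vertices by distinct integers, all at least
$d$, that increase along the edges. If $G$ meets all blocks, let $w(G)$ be the
largest number in its subgrid, which is the number of its sink. Otherwise let
$w(G)$ be the number of blocks that $G$ meets. Then $w$ is monotone, and
$w(G+h)>w(G)$ holds exactly for $h\in\V(G)$. Nested sets of equal value have the
same sink or miss the same blocks, so they have the same violators. Hence
$(H,w)$ is an LP-type problem. The operation $\pivot(B,h)$ adds $h$ to $B$ and
drops the other element of its block, if there is one. It needs no query. Every
nonempty basis tested by the algorithm of Theorem \ref{thm:lptype}(ii) is the
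result of a basis computation, so the number of queries is at most the number
of basis computations.
\end{proof}

A nondegenerate two-player turn-based stochastic game in which one player has
$d$ states and $n$ actions gives an acyclic orientation of this kind, and a
vertex query amounts to evaluating one strategy of that player (see
\cite[Section 3]{Zwi}). An expected number of $e^{O(\sqrt d)}\log n$ strategy
evaluations therefore suffices to solve the game.

\section{Conclusion}

The reduction in Clarkson's algorithm can be continued from $\Theta(d^2)$ to
$O(d)$ constraints. Up to the constant in the exponent, this costs no more than
the best known bound for solving a single one of the resulting subproblems,
both for violator spaces and for LP-type problems.

The question of Brise and G\"artner whether violator spaces admit a
subexponential algorithm remains open. Such an algorithm would also be
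subexponential for unique sink orientations of cubes. Theorem
\ref{thm:violator}(i) narrows the question: for any $r$ with $r/d\to\infty$,
the reduction to $r$ constraints costs only a factor $2^{o(d)}$. It is thus
enough to treat spaces whose size is barely superlinear in their dimension.

\end{document}
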